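\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Db}{{\overline D}}
\newcommand{\Fb}{{\overline F}}
\newcommand{\Jb}{{\overline J}}
\newcommand{\Xb}{{\overline X}}
\newcommand{\Qb}{{\overline Q}}
\newcommand{\nb}{{\overline\nabla}}
\newcommand{\fb}{{\bar f}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cDb}{{\overline{\cal D}}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CC}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
{\LARGE\bf Integrable cosets of N=2 affine superalgebras:}\\[0.4cm]
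{\LARGE\bf matrix GNLS and orthosymplectic hierarchies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct infinitely many local Hamiltonians in involution on two families
of N=2 affine superalgebras. They commute with the currents of an admissible
subalgebra. The first family gives all the flows of all the N=2 matrix GNLS
hierarchies. This proves the conjecture of Bonora, Krivonos and Sorin on the
cosets of N=2 $\widehat{sl}(n|n-1)$ and includes the hierarchies which those
cosets miss. The second family is orthosymplectic, and its lowest nonlinear
flow is an N=2 extension of the vector Sasa--Satsuma equation. For simple Lie
algebras we prove that the list is complete: any two commuting homogeneous
coset flows with linear dispersion, of arbitrary distinct orders greater than
one, belong to one of these hierarchies. Thus, unlike in the bosonic theory,
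only Grassmannians and quadrics among the Hermitian symmetric spaces carry
such flows.
\end{abstract}

\section{Introduction}

Among the integrable systems with N=2 supersymmetry, the generalized
nonlinear Schr\"odinger (GNLS) hierarchies \cite{BKS1} and their
$(k|l,m)$ matrix versions (MGNLS) \cite{BKS2} have a particularly simple field
content, made of chiral and antichiral superfields of spin 1/2. Their second
Hamiltonian structure is non--local \cite{BS,BKS2}. Their bosonic prototypes
are the hierarchies of Fordy and Kulish \cite{FK}, which exist for every
Hermitian symmetric space and whose non--local brackets come from a coset of an
affine algebra.

The first N=2 examples of this mechanism were given in \cite{KST,BK,IKT}.
Bonora, Krivonos and Sorin \cite{BKS} then exhibited $2n-2$ {\it admissible}
subalgebras of N=2 $\widehat{sl}(n|n-1)$, for which the coset currents become
chiral and antichiral. For $n=2,3$ they recovered the non--local brackets and
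the first two MGNLS flows, adjusting the coefficients of the second Hamiltonian
by hand. They also checked $\widehat{sl}(3)$ and $\widehat{sl}(5)$. They
conjectured the result for all $n$, and remarked that some MGNLS hierarchies
might not be cosets at all.

Zero--curvature methods in superspace were developed in \cite{ADR,DG,MM}, and
\cite{DG} contains N=2 homogeneous hierarchies of low rank. The MGNLS
hierarchies were extended to unconstrained superfields in \cite{SK}. For these,
a pair of odd matrix Lax operators was found in \cite{DS} and consistency was
proved in \cite{DLS}. To our knowledge the coset conjecture has remained open,
as has the question of which other cosets are integrable.

In this paper we prove the conjecture for all $n$ and all flows, and show that
every MGNLS hierarchy is a coset. The same construction produces a family of
orthosymplectic N=2 hierarchies, which we have not found in the literature.
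Our main result is the converse: for simple Lie algebras these two families
exhaust the coset hierarchies with linear dispersion.

Section 2 describes the N=2 affine superalgebras and determines their
admissible subalgebras. Section 3 constructs the hierarchies. It uses an odd
constant with semisimple square, as in \cite{DG}, two odd Lax operators, as in
\cite{DS}, the dressing lemma of \cite{DrS} and the trace identity of
\cite{Tu}. Section 4 contains the classification. It uses the symbolic method
\cite{SW} and resonance conditions in the spirit of \cite{ZS}. The identity
these lead to is that of a Jordan pair, whose role for bosonic NLS systems was
discovered in \cite{Sv}.

\section{The N=2 affine superalgebras and their admissible subalgebras}

Throughout, $[\;,\,]$ is the graded commutator. The parity of a matrix--valued
superfield is its total parity, and the usual sign rule is understood. We have
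$D^2=\Db^2=0$, $[D,\Db]=-\partial$ and $\int dZ=\int dz\,D\Db$. A local
functional is the integral of a differential polynomial.

Let $\g$ be a complex Lie superalgebra with an even non--degenerate invariant
form $\la\;,\,\ra$, in which we absorb the level. Let $\g=\g_+\oplus\g_-$ be a
splitting into isotropic subalgebras. The N=2 affine superalgebra
\cite{HS,AIS} is generated by odd currents $J\in\g_+$, $\Jb\in\g_-$ with
\begin{equation}\label{constr}
DJ+\tfrac12[J,J]=0,\qquad \Db\,\Jb+\tfrac12[\Jb,\Jb]=0 .
\end{equation}
Thus $\nabla=D+{\rm ad}\,J$ and $\nb=\Db+{\rm ad}\,\Jb$ square to zero. If
$\delta H=\int dZ(\la X,\delta J\ra+\la\Xb,\delta\Jb\ra)$ with $X\in\g_-$,
$\Xb\in\g_+$, the flow of the even functional $H$ is
\begin{equation}\label{flow}
\delta_HJ=\nabla\Lambda,\qquad \delta_H\Jb=\nb\Lambda,\qquad
\Lambda=(\nb\,\Xb)_+-(\nabla X)_- ,
\end{equation}
where the subscripts denote projections on $\g_\pm$. From $\nabla^2=\nb^2=0$
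and $\nabla\delta J=\nb\delta\Jb=0$ we get
\begin{equation}\label{grad}
\nabla\Lambda\in\g_+,\qquad \nb\Lambda\in\g_-,\qquad
\delta H=\int dz\,\big(\Db\la\Lambda,\delta J\ra+D\la\Lambda,\delta\Jb\ra\big).
\end{equation}

These three properties determine $\Lambda$. Indeed, isotropy gives
$D\la\Lambda,\delta J\ra=\Db\la\Lambda,\delta\Jb\ra=0$. Hence
$\delta H=\int dz\,(D+\Db)\la\Lambda,\delta A\ra$, where $A=J+\Jb$ is an
unconstrained N=1 current containing all the independent fields. So $\Lambda$ is
the N=1 variational derivative of $H$, and (\ref{flow}) reads
$\delta_HA=(D+\Db)\Lambda+[A,\Lambda]$. This is the N=1 affine bracket, which
is equivalent to the N=2 bracket used in \cite{BKS} (see section 2 of
\cite{AIS}). In particular the Jacobi identity holds.

Consider a proper subalgebra $\h=(\h\cap\g_+)\oplus(\h\cap\g_-)$ on which the
form is non--degenerate. Then $\h^\perp=\m_+\oplus\m_-$ with
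$\m_\pm\subset\g_\pm$. We write $J=J_\h+F$, $\Jb=\Jb_\h+\Fb$, and call
$J_\h=\Jb_\h=0$ the shell. Following \cite{BKS}, $\h$ is admissible if on the
shell the constraints (\ref{constr}) reduce to $DF=\Db\,\Fb=0$.

\medskip\noindent{\bf Statement 1.} {\it The subalgebra $\h$ is admissible if
and only if $\g=\m_-\oplus\h\oplus\m_+$ is a grading with degrees $-1,0,1$. For
N=2 $\widehat{sl}(n|n-1)$ the $2n-2$ block--diagonal subalgebras of \cite{BKS}
are the only admissible ones.}\medskip

The first part is the Hermitian symmetric condition familiar from \cite{KS}.
Admissibility means that $\m_\pm$ are abelian. Invariance of the form then
gives $[\h,\m_\pm]\subset\m_\pm$ and $[\m_+,\m_-]\subset\h$. The converse is
clear.

For $sl(n|n-1)$ one has $\g_\pm=\mathfrak n_\pm\oplus\mathfrak t_\pm$, with
$\mathfrak n_\pm$ the strictly triangular matrices and $\mathfrak t_\pm$
diagonal. All derivations are inner \cite{Kac}, so the grading is ${\rm ad}\,x$
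with $x$ even. It preserves the odd part of $\g_\pm$ and the set of nilpotent
matrices in the even part. Hence $x$ normalizes both $\mathfrak n_\pm$ and is
diagonal. Every positive root has degree 0 or 1, including the sum of all
simple roots. So exactly one of the $2n-2$ simple roots has degree 1, which
proves the statement.

Now let $H$ be a functional on the shell, with
$\delta H=\int dZ(\la X,\delta F\ra+\la\Xb,\delta\Fb\ra)$. Its Dirac flow is
obtained by adding to $H$ the constraints, with multipliers chosen so that
$\nabla\Lambda\in\m_+$ and $\nb\Lambda\in\m_-$. Decomposing
$\Lambda=\Lambda^-+\Lambda^0+\Lambda^+$ by degree, we obtain
\begin{equation}\label{dirac}
\begin{aligned}
\delta F&=D\Lambda^++[F,\Lambda^0], &\Lambda^+&=\Db\,\Xb, &
\Db\Lambda^0&=-[\Fb,\Lambda^+],\\
\delta\Fb&=\Db\Lambda^-+[\Fb,\Lambda^0], &\Lambda^-&=-DX, &
D\Lambda^0&=-[F,\Lambda^-].
\end{aligned}
\end{equation}
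The superfield $\Lambda^0+[F,X]$ is chiral and $\Lambda^0-[\Fb,\Xb]$ is
antichiral. Their difference is $\mu=[F,X]+[\Fb,\Xb]$. Therefore
\begin{equation}\label{nonloc}
\delta F=D\Db\,\Xb-[F,D\Db\partial^{-1}\mu],\qquad
\delta\Fb=-\Db DX+[\Fb,\Db D\partial^{-1}\mu].
\end{equation}
If $H$ is $\h$--invariant, then
$\partial\Lambda^0=\Db[F,\Lambda^-]+D[\Fb,\Lambda^+]$ has zero integral. In that
case we take for $\Lambda^0$ the differential polynomial without constant term,
and the flow is local. On the shell we shall write $f=\Db F$, $\fb=D\Fb$, so
that $Df=-F'$ and $\Db\fb=-\Fb'$.

\section{Admissible cosets and integrable hierarchies}

Let $V=V_+\oplus W\oplus V_-$ be a superspace, with summands of degrees
$1,0,-1$. We consider two cases, with the form $\str_V$ and the induced grading.

\begin{itemize}
\item[(A)] $V_-=0$, and $\g=gl(V)$, or $\g=sl(V)$ when $\str1\ne0$.
\item[(O)] $V$ has an even non--degenerate supersymmetric form and $\g=osp(V)$.
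Here $V_\pm=\CC v_\pm$ are even isotropic lines with $(v_+,v_-)=1$, and $W$ is
their orthogonal complement.
\end{itemize}

In both cases $\g$ has only the degrees $-1,0,1$. If its rank is odd we add to
$\g$ and $\h$ an orthogonal one--dimensional centre, acting trivially on $V$.
Then a graded splitting with $\m_\pm\subset\g_\pm$ exists: take
$\g_\pm=\mathfrak n_\pm\oplus\mathfrak t_\pm$, with $\mathfrak t_\pm$
complementary isotropic halves of a Cartan subalgebra. Any such splitting may
be used below.

\subsection{The Lax operators}

Let $U_\pm$ be a copy of $V_\pm$ with reversed parity, $U=U_+\oplus U_-$, and
$\widetilde V=V\oplus U$. Let $e$ be the projector on $W$. Let $\pi$ be the odd
operator which exchanges $V_\pm$ with $U_\pm$ and kills $W$. Write
$\pi=Q+\Qb$, where $Q$ is the restriction of $\pi$ to $U_+\oplus V_-$ and $\Qb$
is its restriction to $V_+\oplus U_-$. With $N=1_{U_+}-1_{U_-}$ we have
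\begin{equation}\label{Q}
Q^2=\Qb^2=0,\qquad [Q,\Qb]=1-e,\qquad [Q,N]=Q,\qquad [\Qb,N]=-\Qb .
\end{equation}

Operators on $V$ are extended by zero to $\widetilde V$. For $x\in\End V$ of
degree zero put $\hat x=x+(-1)^{|x|}\pi x\pi$. This map is multiplicative, and
\begin{equation}\label{hat}
[Q,\hat x]=[\Qb,\hat x]=0,\qquad \str\hat x=\str_Wx .
\end{equation}
For $x\in\m_\pm$ put $\hat x=x$. Then $[Q,\m_+]=[\Qb,\m_-]=0$. The hat is a
representation of each of the subalgebras $\h\oplus\m_\pm$, although not of
$\g$. Consequently the operators
\begin{equation}\label{lax}
\cD=D+\hat J+\zeta Q,\qquad \cDb=\Db+\hat\Jb+\zeta\Qb
\end{equation}
square to zero for every $\zeta$. They commute with
\[
\cL=[\cD,\cDb]=-\partial+\cA,\qquad \cA=\zeta^2(1-e)+O(\zeta).
\]

There is a unique even series $R=e+\sum_{j\ge1}R_j\zeta^{-j}$ with $R^2=R$ and
$[\cL,R]=0$. To construct it, note that ${\rm ad}\,e$ is invertible on the
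matrices which are off--diagonal with respect to $e$. One therefore finds
recursively, as in \cite{DrS}, a series $S=1+O(\zeta^{-1})$ of differential
polynomials such that $S^{-1}\cL S$ commutes with $e$. Put $R=SeS^{-1}$.

If $\Delta$ is the leading coefficient of the difference of two solutions, then
$[e,\Delta]=0$ and $e\Delta+\Delta e=\Delta$, so $\Delta=0$. This proves
uniqueness. The same argument applies to $[\cD,R]$ and $[\cDb,R]$, and gives
\begin{equation}\label{DR}
[\cD,R]=[\cDb,R]=0 .
\end{equation}

Conjugation by $1_V-1_U$ changes the sign of $\zeta$ in (\ref{lax}). By
uniqueness, $R_{2p}$ preserves $V$ and $U$. Also $\str R_{2p}=0$ for $p\geq1$,
since $R$ is conjugate to $e$.

In case (O) there is a further symmetry. Put $u_\pm=\pi v_\pm$ and extend the
form to $\widetilde V$ by $(u_+,u_-)=(u_-,u_+)=i$, all other new products being
zero. The adjoint, defined by $(xv,w)=(-1)^{|x||v|}(v,\tau(x)w)$, is a graded
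antiautomorphism. On basis vectors one checks that
\[
\tau(Q)=iQ,\qquad\tau(\Qb)=i\Qb,\qquad\tau(\hat x)=-\hat x\quad(x\in\g).
\]
Uniqueness gives $\tau(R(\zeta))=R(-i\zeta)$. So for odd $p$ the $V$--block of
$R_{2p}$ lies in $osp(V)$, and its $U$--block is a multiple of $N$.

\subsection{Hamiltonians and flows}

{\bf Statement 2.} {\it Let $p$ run over all positive integers in case (A) and
over the odd ones in case (O). The local functionals
\begin{equation}\label{Hp}
H_p=\frac1p\int dZ\,\str(NR_{2p})
\end{equation}
commute with one another and with all the currents $J_\h,\Jb_\h$ in the N=2
affine superalgebra. This holds without imposing $J_\h=\Jb_\h=0$.}\medskip

Let $\eta_p\in\End V_+\oplus\End V_-$ be such that $\hat\eta_p$ and $R_{2p}$
agree on $U$. Put
\[
\Lambda_p=R_{2p}-\hat\eta_p .
\]
This is a supertraceless operator on $V$, and in case (O) it lies in $osp(V)$.
So $\Lambda_p\in\g$. For $x\in\g$ we have $\str(\hat\eta_p\hat x)=0$, by
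(\ref{hat}) if $x\in\h$ and by degree if $x\in\m_\pm$. Hence
\begin{equation}\label{adj}
\la\Lambda_p,x\ra=\str(R_{2p}\hat x),\qquad x\in\g .
\end{equation}
We show that $\Lambda_p$ has the properties (\ref{grad}) for $H=H_p$.

First, for constant $x\in\h\oplus\m_+$ we have
$[\cD,\hat x]=\widehat{[J,x]}$. By (\ref{adj}), $\la\nabla\Lambda_p,x\ra$ is then
a coefficient of $\str([\cD,R]\hat x)=0$. The same holds for $\nb$, so
\begin{equation}\label{inm}
\nabla\Lambda_p\in(\h\oplus\m_+)^\perp=\m_+,\qquad \nb\Lambda_p\in\m_- .
\end{equation}

Second, let $\delta_1,\delta_2$ be commuting even variations and put
$\Gamma_i=[\delta_iR,R]$. Since $R^2=R$, we have $\delta_iR=[\Gamma_i,R]$.
Varying $[\cL,R]=0$ shows that $\delta_i\cA+[\cL,\Gamma_i]$ commutes with $R$.
Therefore
\begin{equation}\label{trace}
\delta_1\str(R\,\delta_2\cA)-\delta_2\str(R\,\delta_1\cA)
=\str\big(R[\cL,[\Gamma_1,\Gamma_2]]\big)
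=-\partial\str\big(R[\Gamma_1,\Gamma_2]\big).
\end{equation}
Take for $\delta_1$ a variation $\delta$ of the currents, and
$\delta_2=\zeta\partial_\zeta$. Equations (\ref{DR}) and (\ref{Q}) give
\begin{align*}
\str(R\,\delta\cA)&=\Db\str(R\,\delta\hat J)+D\str(R\,\delta\hat\Jb),\\
\str(R\,\zeta\partial_\zeta\cA)&=\zeta\Db\str(RQ)+\zeta D\str(R\Qb)
=(\Db D-D\Db)\str(RN).
\end{align*}
Integrate (\ref{trace}) over $z$, take the coefficient of $\zeta^{-2p}$ and use
(\ref{adj}). The result is the last equation in (\ref{grad}).

Thus the flow of $H_p$ is $\partial_{t_p}J=\nabla\Lambda_p$,
$\partial_{t_p}\Jb=\nb\Lambda_p$. By (\ref{inm}) it leaves $J_\h$ and $\Jb_\h$
fixed. By (\ref{DR}), (\ref{hat}) and (\ref{inm}) it has the Lax form
\begin{equation}
\partial_{t_p}\cD=[\cD,M_p],\qquad \partial_{t_p}\cDb=[\cDb,M_p],\qquad
M_p=(\zeta^{2p}R)_{\ge0}-\hat\eta_p .
\end{equation}
Hence $\str(R\,\partial_{t_p}\cA)=\str(R[\cL,M_p])=-\partial\str(RM_p)$, so every
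$H_q$ is conserved. This proves the statement.

\medskip
The flows therefore commute, and they restrict to the Dirac flows
(\ref{dirac}) on the shell. We record two pieces of $H_p$ there. To first order
in the fields, the block $r:W\to V_+$ of $R$ satisfies $-r'+\zeta^2r+f=0$. So
$\Lambda_p^+=-\partial^{p-1}f+\dots$, which means that
\begin{equation}\label{order}
H_p=\int dZ\,\big(\la\Fb,\partial^{p-1}F\ra+\mbox{terms of higher degree}\big).
\end{equation}
In particular the $H_p$ are linearly independent.

Next let $F,\Fb$ be constant. Then $\cA=B^2$, where $B=F+\Fb+\zeta\pi$ exchanges
$V_+\oplus V_-$ with $W\oplus U$. On $W\oplus U$ we have
$1-R=B(\zeta^2+[F,\Fb])^{-1}B$, the inverse being taken on $V_+\oplus V_-$. So
the term without derivatives in the density of $H_p$ is
\begin{equation}\label{free}
\frac1p\Big(\str_{V_+}(-F\Fb)^p-\str_{V_-}(-\Fb F)^p\Big).
\end{equation}

We shall compare flows through their symbols. The linear part of a flow
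generated by (\ref{order}) is
\[
L_p:\qquad\delta F=\partial^pF,\quad\delta\Fb=(-1)^{p-1}\partial^p\Fb .
\]
A monomial of degree $2r-1$ in $\delta F$ has $r$ unbarred and $r-1$ barred
factors. Replace $\partial$ by $k_1,\dots,k_r$ on the former and by
$-l_2,\dots,-l_r$ on the latter, and let $l_1$ be the total. Commutation with
$L_p$ multiplies the symbol, up to a fixed sign, by
\begin{equation}\label{G}
G_p=\sum_{i=1}^r(k_i^p-l_i^p),\qquad\mbox{where}\quad \sum_{i=1}^r(k_i-l_i)=0 .
\end{equation}
The same holds for $\delta\Fb$, where the total is $-k_1$.

\subsection{N=2 $\widehat{gl}(V)/\widehat{gl}(V_+)\oplus\widehat{gl}(W)$ coset
construction}

In case (A) the superfields are matrices $F:W\to V_+$ and $\Fb:V_+\to W$.
Equation (\ref{nonloc}) becomes
\begin{align*}
\delta F&=D\Db\,\Xb+\big(D\Db\partial^{-1}(FX+\Xb\,\Fb)\big)F
-FD\Db\partial^{-1}(XF+\Fb\,\Xb),\\
\delta\Fb&=-\Db DX+\Fb\,\Db D\partial^{-1}(FX+\Xb\,\Fb)
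-\big(\Db D\partial^{-1}(XF+\Fb\,\Xb)\big)\Fb .
\end{align*}
Written in matrix entries, this is the non--local algebra of \cite{BKS2,BKS}.

By dimension, (\ref{order}) and (\ref{free}) determine
$H_2=\int dZ\,\str\big(\Fb F'+\frac12(F\Fb)^2\big)$. For this Hamiltonian
\begin{gather*}
\Lambda^+=-f'+\Db(F\Fb F),\qquad \Lambda^-=\fb'+D(\Fb F\Fb),\\
\Lambda^0=[f,\fb]-[F',\Fb]+[F,\Fb']+[F,\Fb]^2 ,
\end{gather*}
and (\ref{dirac}) gives
\begin{equation}\label{t2}
\partial_{t_2}F=F''+2D(F\Fb\,\Db F),\qquad
\partial_{t_2}\Fb=-\Fb''+2\Db\big((D\Fb)F\Fb\big).
\end{equation}

Take $V_+=\CC^{k|0}$ and $W=\CC^{m|l}$. Up to a rescaling of $F$, (\ref{t2}) is
the second flow of the $(k|l,m)$--MGNLS hierarchy. The $p$--th MGNLS flow
\cite{BKS2} is polynomial, preserves the charge, has linear part $L_p$ and
commutes with (\ref{t2}). Our $p$--th flow has the same properties. The term of
lowest degree in their difference commutes with $L_2$, and it vanishes because
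$G_2\ne0$ for $r\geq2$. So the two flows coincide for every $p$.

Therefore {\it every $(k|l,m)$--MGNLS hierarchy is an admissible coset: of
N=2 $\widehat{sl}(k+m|l)$ if $k+l+m$ is odd, and of N=2 $\widehat{gl}(k+m|l)$ if
it is even.}

Passing to the dual of $V$ exchanges the roles of the two blocks. Reversing the
parity of $V$ only changes the sign of the form. So either block may serve as
$V_+$, whatever the statistics of $F$. For the subalgebra of
$\widehat{sl}(n|n-1)$ whose first block has size $s$, we obtain the
$(s|n-1,n-s)$--MGNLS hierarchy if $s\le n$, and the $(2n-1-s|n,s-n)$--MGNLS
hierarchy if $s\ge n$. This proves the conjecture of \cite{BKS}.

\subsection{N=2 $\widehat{osp}(V)/\widehat{so}(2)\oplus\widehat{osp}(W)$ coset
construction}

Statement 2 holds for any orthosymplectic $W$. To write explicit equations we
take $W=\CC^n$, so that the coset is the quadric $so(n+2)/so(2)\oplus so(n)$. We
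normalize the form as $\frac12\str$, which halves the $H_p$. The currents are
identified with vectors of $W$ through
\[
F:\ w\mapsto(F,w)v_+,\quad v_-\mapsto-F;\qquad
\Fb:\ v_+\mapsto\Fb,\quad w\mapsto-(\Fb,w)v_- .
\]

In the bosonic limit $\cL$ acts on $V$ as $-\partial+\zeta^2(1-e)+\phi$, where
$\phi$ is the matrix $f+\fb$. The equations for $R$ give $R_2=-\phi$ and
$R_4=(1-2e)(\phi^2-\phi')$. The off--diagonal part of $R_6$ is
$-\phi''+2\phi^3$. In this limit, therefore,
\begin{equation}\label{bos}
\Lambda_3^+=-f''+2(f,\fb)f+2(f,f)\fb .
\end{equation}
We shall see in subsection 4.4 that (\ref{bos}) fixes the whole quartic part of
$H_3$. The sextic part is given by (\ref{free}). The result is
\begin{equation}\label{H3}
H_3=\int dZ\Big((\Fb,F'')-2(\Fb,F)(\fb,f)+(\Fb,f)(\fb,F)-(\Fb,\fb)(F,f)
+\tfrac13(\Fb,F)^3\Big).
\end{equation}
The non--quadratic part ${\cal H}$ of this density contributes
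$-[F,X]-D[\partial{\cal H}/\partial\fb,\Fb]$ to $\Lambda^0$, with $X$ computed
from ${\cal H}$. Substitution in (\ref{dirac}) yields
\begin{equation}\label{t3}
\partial_{t_3}F=F'''+3D\Big((F,\Fb)f'+(F',\Fb)f-(F,\Fb)^2f
+(F,f)\Fb'+(F',f)\Fb\Big).
\end{equation}
The equation for $\Fb$ follows by exchanging barred and unbarred symbols. The
bosonic limit is
\[
\partial_{t_3}f=f'''-3\big((f,\fb)f'+(f',\fb)f+(f,f)\fb'+(f,f')\fb\,\big).
\]
For $n=1$ this is the Sasa--Satsuma equation \cite{SS}, and for general $n$ it
is its vector version.

\section{Classification of the coset hierarchies}

In this section $\g$ is a simple Lie algebra. The centre added in odd rank
plays no role in (\ref{dirac}). By Statement 1 the admissible cosets are the
irreducible Hermitian symmetric spaces, and $\m_+$ is an irreducible
$\h$--module. Give $F,\Fb,D,\Db$ dimension $1/2$. By a {\it Hamiltonian of
order $p$} we mean any functional of the form (\ref{order}) whose density is an
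even $\h$--invariant differential polynomial of dimension $p$.

\medskip\noindent{\bf Statement 3.} {\it Suppose that the Dirac flows of two
Hamiltonians of orders $q>p\ge2$ commute. Then the coset can be identified with
one of type (A) or (O), up to the normalization of the form, in such a way that
the two Hamiltonians become $H_p$ and $H_q$. In case (O) both $p$ and $q$ are
odd.}\medskip

We identify an operator $S$ on $\m_+\otimes\m_+$ with a trilinear map and with a
four--linear form:
\[
\la\bar w\otimes\bar x,S(w\otimes x)\ra=\la\bar w,S(w\otimes x,\bar x)\ra
=S(w,x;\bar w,\bar x),\qquad w,x\in\m_+,\quad \bar w,\bar x\in\m_- .
\]
Let $P$ be the flip of the two factors, and put
$\Omega(w\otimes x,\bar x)=[[x,\bar x],w]$. Then $\Omega P=\Omega$. The weights of
$\m_+$ are simple, so $\m_+\otimes\m_+$ is multiplicity free. Hence the
$\h$--invariant operators are diagonalizable and commute with each other, in
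particular with $P$.

\subsection{Reduction to the third order}

We need the following property of the polynomials (\ref{G}). {\it For $r\ge3$,
$G_p$ and $G_q$ are coprime. For $r=2$, their greatest common divisor divides}
\[
G_3=3(k_1+k_2)(k_1-l_1)(k_1-l_2).
\]

Let $r\ge3$. At a singular point of the hypersurface $G_p=0$ in
$\mathbb P^{2r-2}$, all the $k_i^{p-1}$ and $l_j^{p-1}$ are equal. There are
finitely many such points, so $G_p$ is irreducible. The same is true of $G_q$,
and their degrees differ.

Let $r=2$. The factor $k_1+k_2$ divides $G_p$ exactly once for odd $p$, and does
not divide it for even $p$. To find the other factors put $k_{1,2}=1\pm x$ and
$l_{1,2}=1\pm y$. Then $G_p=\varphi_p(x)-\varphi_p(y)$, where
\[
\varphi_p(x)=(1+x)^p+(1-x)^p={\rm const}\cdot(x+\alpha_px^{-1}+\dots)^{n_p}.
\]
Here $(n_p,\alpha_p)=(p,\frac{p-1}2)$ for even $p$, and
$(n_p,\alpha_p)=(p-1,\frac{p-2}6)$ for odd $p$. The curve $G_p=0$ has $n_p$
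simple branches at infinity,
\[
y=\omega x+\alpha_p(\omega-\omega^{-1})x^{-1}+\dots,\qquad\omega^{n_p}=1 .
\]
A common component other than $y=\pm x$ requires $\gcd(n_p,n_q)>2$ and
$\alpha_p=\alpha_q$. The second condition forces one order to be an even number
$j$ and the other to be $3j-1$. But $\gcd(j,3j-2)=2$. This proves the property.

Write the two flows as $L_p+C_p+\dots$ and $L_q+C_q+\dots$, with $C_p,C_q$ cubic.
They commute at cubic order if and only if $G_qC_p=G_pC_q$. Hence
\begin{equation}\label{C}
C_p=\frac{G_p}{G_3}\,C,\qquad C_q=\frac{G_q}{G_3}\,C,
\end{equation}
where $C$ is a {\it polynomial} cubic vector field with the dimension of a
third--order flow.

\subsection{The cubic terms}

The monomials $FF\fb\fb$ and $ff\Fb\,\Fb$, with any number of derivatives
$\partial$, are chiral or antichiral and drop out of a Hamiltonian. So the cubic
part of $\delta F$ contains only monomials $FF\Fb$ and $Ff\fb$. Being chiral, it
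is determined by the latter, and it has the form
\begin{equation}\label{t}
D\,t(F\otimes f,\Fb).
\end{equation}
Here $t$ is an invariant operator depending polynomially on $k_1,k_2,-l_2$,
which stand for $\partial$ acting on $F,f,\Fb$. For a Hamiltonian of order $p$,
the quadratic part of $\Lambda^0$ has the symbol
\[
\frac{k^{p-1}-l^{p-1}}{k-l}\,[f,\fb]-\frac{k^p-l^p}{k-l}\,[F,\Fb].
\]
It contributes $\Omega\,(k_2^{p-1}-l_2^{p-1})/(k_2-l_2)$ to $t$. The rest of $t$
comes from $D\Lambda^+$.

Let $\check t$ be $t$ with $k_1\leftrightarrow k_2$. The polarized symbol of the
term $ff\fb$ in $\delta f$ is $-(t+\check tP)$. The contribution
$\Db D\Lambda^+=-\partial\Lambda^+$ to it vanishes at $l_1=0$. Therefore
\begin{equation}\label{a}
t+\check tP=-\frac{G_p}{k_1k_2}\,\Omega\qquad\mbox{at }l_1=0 .
\end{equation}
The polarized symbol of the term $FF\Fb$ in $\delta F$ is
$\chi=k_2t-k_1\check tP$. In components, $D\Lambda^+$ is the variational
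derivative with respect to the odd field $\Fb$. Its contribution to $\chi$ is
thus antisymmetric in the two barred arguments, and
\begin{equation}\label{b}
\chi+P\chi|_{l_1\leftrightarrow l_2}
=-G_p\Big(\frac1{k_1-l_1}+\frac1{k_1-l_2}\Big)\Omega .
\end{equation}
By (\ref{C}), the symbol $t$ of $C$ satisfies (\ref{a}) and (\ref{b}) with $p=3$.
It is linear in the momenta.

Such a symbol is determined by its value at $k_i=l_i=1$. Indeed, the difference
of two solutions with the same value is $t=(k_1-k_2)S_1+(l_1-l_2)S_2$. The
homogeneous form of (\ref{a}) gives $S_1P=S_1$ and $S_2P=-S_2$. Then
$\chi=(k_1+k_2)t$, and the homogeneous form of (\ref{b}) gives $2\chi=0$.

Call this value $6Y$, and consider
\begin{equation}\label{HY}
H^Y=\int dZ\,\big(\la\Fb,F''\ra+\la\Fb\otimes\fb,T(F\otimes f)\ra\big),\qquad
T=\Omega-3YP .
\end{equation}
The cubic part of its $\Xb$ is $-T(F\otimes f,\fb)+D\,TP(F\otimes f,\Fb)$. Using
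$D(ff\fb)=D(F'f\Fb+fF'\Fb)$, we find for its flow
$t=(l_2-k_1)T-(k_1+l_1)TP+(k_2+l_2)\Omega$, that is
\begin{equation}\label{tY}
t=3(k_1+k_2)Y+3(l_2-k_1)E,\qquad E=\Omega-Y(1+P).
\end{equation}
This satisfies (\ref{a}) and (\ref{b}), because $H^Y$ has order 3, and it has the
value $6Y$. So it is the symbol of $C$. If $p$ or $q$ is even, (\ref{C}) requires
$k_1+k_2$ to divide $t$, and then $E=0$.

The equations (\ref{dirac}) and (\ref{HY}) are symmetric under the exchange of
barred and unbarred symbols, with all operators transposed. So the
$\Fb$--component of $C$ comes in the same way from some $H^{Y'}$. Every invariant
Hamiltonian flow conserves the momentum $\int dZ\la\Fb,F\ra$. By (\ref{C}), so
does $C$. The difference between $C$ and the cubic flow of $H^Y$ changes the
momentum by a functional whose symbol is $\pm(k_1+k_2)$ times that of
$H^{Y'}-H^Y$. Hence $H^{Y'}=H^Y$, and $C$ is the cubic part of the flow of $H^Y$.

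\subsection{The resonance condition}

Put $\fu=\m_+\oplus\m_-$ if $p$ and $q$ are both odd, and $\fu=\m_+$ otherwise.
Identify $\fu^*$ with a subspace of $\g$ by means of the form. By a wave
$a=x\otimes\alpha$ of momentum $u$ we mean the component fields
\[
(f+\fb,\;F+\Fb)=x\,(\alpha_0,\alpha_1)\,e^{uz},\qquad x\in\fu,
\]
where $\alpha_0$ is an even constant and $\alpha_1$ an odd one. Waves
$b=\xi\otimes\beta$ of momentum $-u$, with $\xi\in\fu^*$, are defined in the same
way. For $j=3,p,q$ the flow $L_j$ multiplies $a$ by $u^j$ and $b$ by $-u^j$. We
regard $C$ as a symmetric trilinear map and put $\rho(a,b)=C(\,\cdot\,,a,b)$.

Evaluate the quintic part of the commutator of the two flows on
$a_1,a_2,a_3,b_2,b_3$, with generic momenta $u_1,u_2,u_3,-u_2,-u_3$. Both $G_p$
and $G_q$ vanish there. So the unknown quintic terms of the flows drop out, and
$[C_p,C_q]$ must vanish on these waves. It is a sum over the ten choices of the
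three waves which enter the inner vertex.

Four choices contain no pair $a_j,b_j$. For them the polynomials $G_p,G_q$ at the
outer vertex are opposite to those at the inner one. The ratio of $C_q$ to $C_p$
is then the same at both vertices, and the two orderings cancel.

For the other six choices each vertex has momenta $(\pm u_i,u_j,-u_j)$. There
\[
\frac{G_p}{G_3}=\frac{p\,(u_i^{p-1}-u_j^{p-1})}{3w_{ij}},\qquad
w_{ij}=u_i^2-u_j^2 .
\]
Put $\rho_j=\rho(a_j,b_j)$ and
$\rho_i\cdot\rho_j=\rho(\rho_ia_j,b_j)+\rho(a_j,\rho_ib_j)$. Up to a non--zero
constant, the six terms add up to
\[
\frac{\det(1,u_i^{p-1},u_i^{q-1})}{w_{12}w_{13}w_{23}}\,
\big(w_{23}[\rho_3,\rho_2]-w_{13}\,\rho_3\cdot\rho_2
-w_{12}\,\rho_2\cdot\rho_3\big)a_1 .
\]
The determinant is not identically zero. So the expression in parentheses, which
is polynomial in the momenta, vanishes on $a_1$. Put $u_1=u_2=1$, divide by
$1-u_3^2$, and put $u_3=1$. On waves of momentum 1 we obtain
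\begin{equation}\label{jordan}
[\rho_3,\rho_2]=\rho(\rho_3a_2,b_2)+\rho(a_2,\rho_3b_2).
\end{equation}

We now compute $\rho$ at the momenta $\pm1$. Write
$\beta(\alpha)=\alpha_0\beta_0-\alpha_1\beta_1$. In (\ref{t}) we have
$D(Ff\Fb)=-F\,(f\fb-F'\Fb)$. When the last two arguments are waves $a$ and $b$, in
either order, the bracket reduces to $\beta(\alpha)$. By (\ref{tY}),
\[
t=6Y,\ -6E,\ 0\qquad\mbox{at}\quad
(k_1,k_2,l_2)=(1,1,1),\ (1,-1,-1),\ (-1,1,-1),
\]
and $t$ is odd in the momenta. Together with the conjugate formulae this gives
\begin{equation}\label{CC}
\begin{aligned}
C(a_1,a_2,b)&=-6\,y(x_2\otimes\xi)x_1\otimes\beta(\alpha_2)\alpha_1
+(1\leftrightarrow2),\\
C(b_1,b_2,a)&=6\,y(x\otimes\xi_2)^t\xi_1\otimes\beta_2(\alpha)\beta_1
+(1\leftrightarrow2).
\end{aligned}
\end{equation}
Here $y$ is the linear map of $\End\fu=\fu\otimes\fu^*$ into itself whose only
non--zero matrix elements are
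\begin{align*}
\la\bar w,y(x\otimes\bar x)w\ra&=\la w,y(\bar x\otimes x)\bar w\ra
=Y(w,x;\bar w,\bar x),\\
\la\bar w,y(\bar x\otimes x)w\ra&=\la w,y(x\otimes\bar x)\bar w\ra
=-E(w,x;\bar w,\bar x).
\end{align*}
For $\fu=\m_+$ only the first of these four occurs.

Define a second map by $\sigma(x\otimes\xi)w=y(w\otimes\xi)x$. Write
$a\otimes b=n\otimes\varepsilon$, where $n=x\otimes\xi$ and
$\varepsilon=\alpha\otimes\beta$ is a $(1|1)$ supermatrix. Then
\[
\rho(n\otimes\varepsilon)
=-6\big(y(n)\str\varepsilon+\sigma(n)\otimes\varepsilon\big).
\]
Since $Y$ and $E$ commute with $P$, the form $\tr(y(n)n')$ is symmetric. By
(\ref{CC}), $\rho$ then acts on the waves $b$ as minus its transpose. So
(\ref{jordan}) reads
$[\rho_3,\rho_2]=\rho([\rho_3,n_2\otimes\varepsilon_2])$, and by linearity it holds
for all $n_j,\varepsilon_j$. The six expressions
\[
\varepsilon_3\varepsilon_2,\quad\varepsilon_2\varepsilon_3,\quad
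\varepsilon_2\str\varepsilon_3,\quad\varepsilon_3\str\varepsilon_2,\quad
\str(\varepsilon_2\varepsilon_3),\quad\str\varepsilon_2\str\varepsilon_3
\]
are linearly independent on $(1|1)$ supermatrices, as one sees by substituting
the identity and the matrix units. The coefficients of the first two give
\begin{equation}\label{av}
\sigma(\sigma(n)n')=\sigma(n)\sigma(n')=\sigma(n\,\sigma(n')).
\end{equation}
The presence of both bosonic and fermionic waves is essential here. With bosonic
waves alone the six expressions would coincide.

\subsection{Solution of the resonance condition}

By (\ref{av}), $\fa=\im\sigma$ is an associative algebra and $\sigma$ is a map of
$\fa$--bimodules. By its definition $\sigma$ preserves each of the blocks
$\m_\pm\otimes\m_\pm$, $\m_\pm\otimes\m_\mp$ of $\End\fu$. On $\End\m_+$ it is given
by $\sigma(x\otimes\bar x)w=YP(w\otimes x,\bar x)$. On $\m_+\otimes\m_+$ it equals
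$-E$, and on $\m_-\otimes\m_-$ it equals $-E^t$.

Suppose $\fa_0=\sigma(\End\m_+)$ is not zero. It is stable under the connected
group of $\h$. Its radical maps $\m_+$ onto a proper submodule, so the radical is
zero. Its central idempotents are fixed by the group, so by Schur's lemma the
only non--zero one is 1. Hence $\m_+=V_1\otimes V_2$ and $\fa_0=\End V_1$.

A bimodule map onto $\fa_0$ has the form $n_1\otimes n_2\mapsto n_1\tr(n_2d)$. The
operator $d$ is invariant, so it is a scalar $c$. Thus
\begin{equation}\label{YP}
YP=cP_1,\qquad Y=cP_2,
\end{equation}
where $P_i$ flips the two copies of $V_i$. If $\fa_0=0$ the same holds with $c=0$.

First let $E=0$. Then $\Omega=c(P_1+P_2)$ with $c\ne0$. After rescaling, this is
the triple product $x\bar xw+w\bar xx$ of rectangular matrices. The triple
product and the pairing determine $\g$, because $\h=[\m_+,\m_-]$ acts faithfully
on $\m_+$. So the coset is of type (A), with $V_+=V_1$ and $W=V_2^*$, and
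$Y(w\otimes x,\bar x)=w\bar xx$. The hierarchy of subsection 3.3 has the same $C$,
since the symbol of (\ref{t2}) is $2Y=(G_2/G_3)\,t$.

Now let $E\ne0$, so that $p$ and $q$ are odd. The elements of $\im E$ are
symmetric maps $\m_-\to\m_+$ belonging to $\fa$. Since $E$ is diagonalizable,
there are $s\in\im E$ and $s'\in\im E^t$ with $\tr(ss')\neq0$. Thus
$0\ne ss'\in\fa_0$.

For $n\in\fa_0$ and $s_1\in\im E$, the product $ns_1$ lies in $\im E$. It is
therefore symmetric: $ns_1=s_1n^t$. This gives $nn's_1=n'ns_1$ for all
$n,n'\in\fa_0$. The images of the maps $s_1$ span $\m_+$, so $\fa_0$ is
commutative. Hence $\dim V_1=1$ and $Y=cP$.

We may now normalize $ss'=1$, so that $s'$ is a non--degenerate symmetric form on
$\m_+$. For $n\in\m_+\otimes\m_+$, eq.~(\ref{av}) gives
$\sigma(n)s'=\sigma(ns')=c\tr(ns')$. Therefore
\begin{equation}\label{quad}
E=-cK,\qquad \Omega=c\,(1+P-K),\qquad K(w\otimes x)=s'(w,x)\,s .
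\end{equation}
For $c=1$ this is the triple product of the quadric in subsection 3.4, so the
coset is of type (O).

It remains to see that the hierarchy of subsection 3.4 has this $Y$. Everything
above applies to its flows of orders 3 and 5. In the bosonic limit (\ref{HY}) has
$\Lambda^+=-f''-2T(f\otimes f,\fb)$. Comparison with (\ref{bos}) gives $T=-1-K$ on
symmetric tensors. Hence $Y=1$ there, and $E=-K\ne0$. So $Y=P$ and $T=P-K-2$, which
is the quartic part of (\ref{H3}). For $n=2$, where $\g$ is not simple, (\ref{H3})
follows by restriction from $n=3$.

\subsection{The higher terms}

The two given flows now agree with the flows of $H_p$ and $H_q$ up to degree 3.
Let $2r-1\ge5$ be the lowest degree in which a difference occurs, and let
$\Delta_p,\Delta_q$ be the differences in that degree. Both pairs of flows commute,
so $G_q\Delta_p=G_p\Delta_q$. By subsection 4.1, $G_p$ divides $\Delta_p$. But by
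dimension $\Delta_p$ contains fewer than $p$ derivatives $\partial$. Hence
$\Delta_p=\Delta_q=0$, and the flows coincide.

The Hamiltonians coincide as well. For the lowest term of their difference
(\ref{dirac}) gives $D\Lambda^+=\Db\Lambda^-=0$, so $\partial\Lambda^\pm=0$ and this
term vanishes. Statement 3 is proved.

\section{Conclusion and outlook}

We have shown that the hierarchies on an admissible coset of a simple Lie algebra
correspond to the ways of presenting it as a Grassmannian with a chosen block, or
as a quadric. Taking into account the isomorphisms in low rank, their number is as
follows.

\begin{center}
\begin{tabular}{l|c|c}
coset & type (A) & type (O)\\ \hline
$sl(k+m)/s(gl(k)\oplus gl(m))$, $(k,m)\ne(1,1),(2,2)$ & 2 & 0\\
$sl(2)/gl(1)$ & 1 & 1\\
$sl(4)/s(gl(2)\oplus gl(2))$ & 2 & 1\\
$so(n+2)/so(2)\oplus so(n)$, $n=3$ or $n\ge5$ & 0 & 1\\
$sp(2n)/gl(n)$, $n\ge3$;\quad $so(2n)/gl(n)$, $n\ge5$ & 0 & 0\\
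$E_6/so(10)\oplus gl(1)$;\quad $E_7/E_6\oplus gl(1)$ & 0 & 0
\end{tabular}
\end{center}

The two hierarchies observed in \cite{BKS} for a purely fermionic Hamiltonian
structure are thus the only ones in general. The $(2|0,2)$ structure carries a
third, and for $(1|0,1)$ the two coincide and there is one further hierarchy.

The MGNLS hierarchies called fundamental in \cite{BKS} are not distinguished by
the coset approach, which produces all the others as well. The number of their
superfields is divisible by 4 because the two blocks of $sl(n|n-1)$ have sizes of
opposite parity. Statement 2 also extends each hierarchy to the full set of
affine currents, as was done for $gl(2)$ in \cite{IKT}.

Two questions lie outside our results. The construction of section 3 holds for
superalgebras, but the classification of section 4 is proved only for Lie algebras,
because it uses the complete reducibility of $\m_+\otimes\m_+$. It would be
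interesting to examine $D(2,1;\alpha)$ and $F(4)$. We have also assumed that the
Hamiltonians have a quadratic term. Hierarchies without linear dispersion are not
excluded on the cosets in the last two rows of the table.

\begin{thebibliography}{99}
\bibitem{BKS1} L. Bonora, S. Krivonos and A. Sorin, Nucl. Phys. B477 (1996) 835,
hep-th/9604165.
\bibitem{BKS2} L. Bonora, S. Krivonos and A. Sorin, Lett. Math. Phys. 45 (1998) 63,
solv-int/9711009.
\bibitem{BS} L. Bonora and A. Sorin, Phys. Lett. B407 (1997) 131, hep-th/9704130.
\bibitem{FK} A.P. Fordy and P.P. Kulish, Commun. Math. Phys. 89 (1983) 427.
\bibitem{KST} S. Krivonos, A. Sorin and F. Toppan, hep-th/9504138.
\bibitem{BK} L. Bonora and S. Krivonos, solv-int/9705001.
\bibitem{IKT} E. Ivanov, S. Krivonos and F. Toppan, hep-th/9703224.
\bibitem{BKS} L. Bonora, S. Krivonos and A. Sorin, {\it Coset approach to the N=2
supersymmetric matrix GNLS hierarchies}, Phys. Lett. A240 (1998) 201,
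solv-int/9711012.
\bibitem{ADR} H. Aratyn, A. Das and C. Rasinariu, Mod. Phys. Lett. A12 (1997) 2623,
hep-th/9704119.
\bibitem{DG} F. Delduc and L. Gallot, J. Math. Phys. 39 (1998) 4729,
solv-int/9802013.
\bibitem{MM} J.O. Madsen and J.L. Miramontes, Commun. Math. Phys. 217 (2001) 249,
hep-th/9905103.
\bibitem{SK} A.S. Sorin and P.H.M. Kersten, nlin/0201026.
\bibitem{DS} F. Delduc and A.S. Sorin, nlin/0206037.
\bibitem{DLS} F. Delduc, O. Lechtenfeld and A.S. Sorin, arXiv:0708.1125.
\bibitem{DrS} V.G. Drinfeld and V.V. Sokolov, J. Sov. Math. 30 (1985) 1975.
\bibitem{Tu} G.-Z. Tu, J. Math. Phys. 30 (1989) 330.
\bibitem{SW} J.A. Sanders and J.P. Wang, J. Diff. Equations 147 (1998) 410.
\bibitem{ZS} V.E. Zakharov and E.I. Schulman, Physica D4 (1982) 270.
\bibitem{Sv} S.I. Svinolupov, Commun. Math. Phys. 143 (1992) 559.
\bibitem{HS} C.M. Hull and B. Spence, Phys. Lett. B241 (1990) 357.
\bibitem{AIS} C. Ahn, E. Ivanov and A. Sorin, hep-th/9508005.
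\bibitem{KS} Y. Kazama and H. Suzuki, Nucl. Phys. B321 (1989) 232.
\bibitem{Kac} V.G. Kac, Adv. Math. 26 (1977) 8.
\bibitem{SS} N. Sasa and J. Satsuma, J. Phys. Soc. Japan 60 (1991) 409.
\end{thebibliography}
\end{document}
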